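\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The curvature criterion for homogeneity]{A direct proof of the curvature criterion for homogeneity of isoparametric hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

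\begin{abstract}
Siffert showed that an isoparametric hypersurface in a sphere with six principal curvatures is homogeneous exactly when certain sectional curvatures of its Gauss image in the complex quadric vanish. We give a short proof based on one equation: the flatness of the ambient Euclidean space, split along the curvature distributions. Neither implication uses a classification of the hypersurfaces or a computation in the known examples.
\end{abstract}

\maketitle

\section*{Introduction}

A hypersurface $M^n\subset\Sph^{n+1}$ is isoparametric if its principal curvatures are constant, and homogeneous if it is an orbit of a group of isometries of the sphere. By M\"unzner \cite{mu} the number $g$ of distinct principal curvatures is $1,2,3,4$ or $6$. For $g=6$ they share one multiplicity $m$, which is $1$ or $2$ by Abresch \cite{ab}. Homogeneity was proved for $m=1$ by Dorfmeister and Neher \cite{dn}. The case $m=2$ is treated by Miyaoka \cite{mi13}, whose argument was questioned in \cite{si}, and by a different method by Qian and Tang \cite{qt}.

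\smallskip

Siffert \cite{si} studied $M$ through its Gauss map $\mathfrak L$, a Lagrangian immersion into the complex quadric \cite{pa}. Let $\alpha$ be the covariant derivative of the second fundamental form of $M$, let $\pi_j$ be the projections onto the curvature distributions $D_j$, and let $R$ be the curvature tensor of the metric induced by $\mathfrak L$. She obtained the following two results, of which the second is our main concern.

\begin{theorema}
The second fundamental form of $\mathfrak L$, regarded as a cubic form, equals $\frac12\alpha$.
\end{theorema}

\begin{theoremb}
An isoparametric hypersurface with $g=6$ is homogeneous if and only if
\[
R(\pi_jX,\pi_{j+3}Y,\pi_{j+3}Y,\pi_jX)=0
\]
for all $j$ modulo $6$ and all vector fields $X,Y$.
\end{theoremb}

The curvature condition is quickly seen to mean $\alpha(D_j,D_{j+3},\cdot)=0$, so the substance of Theorem B is the equivalence of this identity with homogeneity. In \cite{si} that step is reduced to a criterion on the focal shape operators, which is quoted from \cite{dn,mi13}; see also \cite[Proposition 4.2]{mi93}. The shortest earlier proof of sufficiency known to us is in \cite[Section 4]{qt}, where it is written for $m=2$. It uses the Ricci identity to show that $\alpha$ is parallel for a connection preserving the bundles $D_j\oplus D_{j+3}$, and then shows that this is an Ambrose--Singer connection. Necessity follows from the classification of homogeneous hypersurfaces \cite{hl,tt} together with a computation in the two examples, or, for $m=2$, from the Euler class argument of \cite{qt}.

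\smallskip

We prove both implications from the flatness equation of $\R^{n+2}$. For sufficiency we keep the three bundles and the intermediate statement of Qian and Tang, but work with a connection on the whole of $M\times\R^{n+2}$. The hypothesis then grades the flatness equation by the Klein four-group, and $\alpha$ is parallel because the terms have different degrees. What is left of the equation is the bracket relation of a transitive Lie algebra of Killing fields of the sphere, so no intrinsic homogeneity theorem is required. This last step is an instance of a principle of Olmos and S\'anchez \cite{os} and Eschenburg \cite{es}; we include its short proof.

For necessity we rotate a curvature sphere through a full turn. The resulting isometry acts by a sign on each $D_j$. Either these signs force the required components of $\alpha$ to vanish, or one Weyl identity does. Signs along curvature spheres were used earlier by Miyaoka \cite{mi09}, and the idea of forcing equality in an estimate that comes from a Weyl identity appears, with Euler numbers, in \cite[Section 3]{qt}. Beyond textbook material we quote only the basic facts of M\"unzner and Abresch listed in Section \ref{sec1}.

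\smallskip

The paper is arranged as follows. Section \ref{sec1} fixes the notation. Section \ref{sec2} proves Theorem A and computes the curvatures in question. Section \ref{sec3} contains the flatness equation and the Weyl identity. In Section \ref{sec4} we prove Theorem B, together with the five other characterizations of homogeneity in \cite[Theorem 4.7]{si}.

\section{Preliminaries}\label{sec1}

Here we state the quoted facts and introduce the connection used throughout.

\subsection*{Isoparametric hypersurfaces}
Let $V=\R^{n+2}$, and let $M\subset\Sph^{n+1}\subset V$ be a compact connected isoparametric hypersurface with position vector $F$, unit normal $\nu$ and shape operator $A$. Compactness is no restriction: a connected isoparametric hypersurface is an open part of a compact algebraic one \cite{mu}, and the tensor identities considered below extend by analyticity.

Write the principal curvatures as $\cot\theta_j$ with $0<\theta_0<\dots<\theta_{g-1}<\pi$, and let $D_j$ be the corresponding eigenspaces. Indices are read modulo $g$. For $g=6$ we use that
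\[
\theta_j=\theta_0+j\pi/6\quad(0\le j\le5),\qquad \dim D_j=m\in\{1,2\};
\]
see \cite{mu} and \cite{ab}. The bound on $m$ is needed only in Lemma \ref{turn}.

The trivial bundle $M\times V$ splits orthogonally as $N\oplus D$, where $N$ is spanned by $F$ and $\nu$, and $D=\bigoplus D_j$. For $\xi\in D_j$ let $\hat\xi$ be the tangent vector $\sin\theta_j\,\xi$, and extend this linearly to $D$. We write $\partial_\xi$ for the derivative of $V$-valued functions in the direction $\hat\xi$. Subscripts of connections and Lie brackets of sections of $D$ are also understood through $\xi\mapsto\hat\xi$. The plane $N$ has the orthonormal bases
\[
x_i=\cos\theta_i\,F+\sin\theta_i\,\nu,\qquad y_i=-\sin\theta_i\,F+\cos\theta_i\,\nu .
\]
The $x_i$ are the focal maps. For $\xi\in D_j$ we have $\partial_\xi F=\sin\theta_j\,\xi$ and $\partial_\xi\nu=-\cos\theta_j\,\xi$, hence
\begin{equation}\label{dx}
\partial_\xi x_i=\sin(\theta_j-\theta_i)\,\xi,\qquad \partial_\xi y_i=-\cos(\theta_j-\theta_i)\,\xi .
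\end{equation}

\subsection*{The cubic form}
The tensor $\alpha(X,Y,Z)=\la(\nabla_XA)Y,Z\ra$ is symmetric by the Codazzi equation. Put $a(\xi,\eta,\zeta)=\alpha(\hat\xi,\hat\eta,\hat\zeta)$. If $\eta$ is a section of $D_j$ and $\zeta\in D_k$, then differentiating $A\eta=\cot\theta_j\,\eta$ gives $\alpha(X,\eta,\zeta)=(\cot\theta_j-\cot\theta_k)\la\nabla_X\eta,\zeta\ra$. Thus
\begin{equation}\label{a}
a(\xi,\eta,\zeta)=\sin(\theta_k-\theta_j)\,\la\partial_\xi\eta,\zeta\ra ,
\end{equation}
and in particular $a(D_j,D_j,\cdot)=0$. We denote by $a_k(\xi,\eta)\in D_k$ the vector dual to the restriction of $a(\xi,\eta,\cdot)$ to $D_k$.

\subsection*{The canonical connection}
Let $\nabla^c$ be the metric connection on $M\times V$ for which $F$ and $\nu$ are parallel and $\nabla^c_\xi\eta=\pi_j\partial_\xi\eta$ for sections $\eta$ of $D_j$. The difference $\Gamma_\xi=\partial_\xi-\nabla^c_\xi$ lies in $\so(V)$. By \eqref{dx} and \eqref{a}, for $\xi\in D_i$ and $\eta\in D_j$,
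\begin{equation}\label{gamma}
\Gamma_\xi x_i=0,\qquad \Gamma_\xi y_i=-\xi,\qquad
\Gamma_\xi\eta=\la\xi,\eta\ra y_i+\sum_{k\ne j}\frac{a_k(\xi,\eta)}{\sin(\theta_k-\theta_j)} .
\end{equation}
Everything on the right-hand sides except $a$ is built from $\nabla^c$-parallel objects. So the only components of $\nabla^c\Gamma$ that can be nonzero are
\begin{equation}\label{dgamma}
\la(\nabla^c_\omega\Gamma)_\xi\eta,\zeta\ra=\frac{(\nabla^c_\omega a)(\xi,\eta,\zeta)}{\sin(\theta_k-\theta_j)},\qquad \eta\in D_j,\ \zeta\in D_k,\ j\ne k .
\end{equation}
Note also that $\nabla^c_\omega a$ is symmetric and vanishes on $D_j\times D_j\times D$.

\section{The Lagrangian submanifold and its curvature}\label{sec2}

In this section we compute with a horizontal lift of the Gauss map, which makes the curvature tensor of the quadric unnecessary. The number $g$ is arbitrary.

\smallskip

The quadric $Q\subset\C\mathbb P^{n+1}$ is the base of the Riemannian submersion $z\mapsto[z]$ defined on the unit vectors $z\in V\otimes\C$ with $\sum z_k^2=0$. The Gauss map is $\mathfrak L=[f]$, where $f=(F+\ii\nu)/\sqrt2$. The horizontal space at $f$ is $D\otimes\C$, and the complex structure acts on it as $\ii$. For $\eta\in D_k$,
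\begin{equation}\label{df}
df(\hat\eta)=-\tfrac{\ii}{\sqrt2}\,e^{\ii\theta_k}\eta .
\end{equation}
Hence $f$ is horizontal, $\mathfrak L$ is Lagrangian, and both maps induce the metric $\hat g(\hat\xi,\hat\eta)=\frac12\la\xi,\eta\ra$. As in \cite{si}, we identify a tangent vector $Z$ with the normal vector $-\ii\,df(Z)$.

\begin{proposition}\label{curv}
The second fundamental form of $\mathfrak L$ is $\frac12\alpha$. For $\xi\in D_j$ and $\eta\in D_k$ with $j\ne k$,
\[
2R(\hat\xi,\hat\eta,\hat\eta,\hat\xi)=\cos^2(\theta_j-\theta_k)\,|\xi|^2|\eta|^2-|a(\xi,\eta,\cdot)|^2 .
\]
\end{proposition}

\begin{proof}
Let $\II$ be the second fundamental form of $f$ in the Euclidean space $V\otimes\C$. The normal space is $\ii\,df(TM)\oplus(N\otimes\C)$, and the first component of $\II$ is the horizontal lift of the second fundamental form of $\mathfrak L$. For a section $\eta$ of $D_k$, the vector $\II(\hat\xi,\hat\eta)$ is the normal part of $-\frac{\ii}{\sqrt2}e^{\ii\theta_k}\partial_\xi\eta$. For $\zeta\in D_l$, its real inner product with $-\ii\,df(\hat\zeta)=-\frac1{\sqrt2}e^{\ii\theta_l}\zeta$ is
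\[
\tfrac12\sin(\theta_l-\theta_k)\la\partial_\xi\eta,\zeta\ra=\tfrac12a(\xi,\eta,\zeta).
\]
This is the first claim. By \eqref{gamma}, the component in $N\otimes\C$ is $-\frac{\ii}{\sqrt2}e^{\ii\theta_k}\la\xi,\eta\ra y_k$. Now let $\xi\in D_j$ with $j\neq k$. Since $a(\xi,\xi,\cdot)=0$ and $\la y_j,y_k\ra=\cos(\theta_j-\theta_k)$, we obtain
\begin{align*}
\la\II(\hat\xi,\hat\xi),\II(\hat\eta,\hat\eta)\ra&=\tfrac12\cos^2(\theta_j-\theta_k)|\xi|^2|\eta|^2,\\
|\II(\hat\xi,\hat\eta)|^2&=\tfrac12|a(\xi,\eta,\cdot)|^2 .
\end{align*}
The Gauss equation of $f$ gives the second claim.
\end{proof}

This proves Theorem A. For curvature formulas of this kind for general Lagrangian submanifolds of $Q$, see \cite{lmvvw}.

\section{The flatness equation and the Weyl identity}\label{sec3}

We now record the equation on which both halves of Theorem B depend, and extract one of its components.

\smallskip

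Let $R^c$ be the curvature of $\nabla^c$ and let $T(\xi,\eta)=\nabla^c_\xi\eta-\nabla^c_\eta\xi-[\xi,\eta]$ be its torsion. Since $\partial=\nabla^c+\Gamma$ is flat,
\begin{equation}\label{flat}
R^c(\xi,\eta)+(\nabla^c_\xi\Gamma)_\eta-(\nabla^c_\eta\Gamma)_\xi+\Gamma_{T(\xi,\eta)}+[\Gamma_\xi,\Gamma_\eta]=0 .
\end{equation}
Applied to $F$, this reads $\widehat{T(\xi,\eta)}=\Gamma_\eta\hat\xi-\Gamma_\xi\hat\eta$. We insert \eqref{gamma} and use
\[
\sin\theta_i\sin(\theta_k-\theta_j)-\sin\theta_j\sin(\theta_k-\theta_i)=\sin\theta_k\sin(\theta_i-\theta_j)
\]
to get
\begin{equation}\label{tor}
T(\xi,\eta)=\sum_{k\ne i,j}\frac{\sin(\theta_i-\theta_j)\,a_k(\xi,\eta)}{\sin(\theta_k-\theta_i)\sin(\theta_k-\theta_j)},\qquad \xi\in D_i,\ \eta\in D_j .
\end{equation}

The next lemma is Karcher's Weyl identity \cite{ka} in our normalization.

\begin{lemma}\label{weyl}
For unit vectors $\xi\in D_i$ and $\eta\in D_j$ with $i\ne j$,
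\[
\cos(\theta_i-\theta_j)=2\sum_{k\ne i,j}\frac{|a_k(\xi,\eta)|^2}{\sin(\theta_k-\theta_i)\sin(\theta_k-\theta_j)} .
\]
\end{lemma}

\begin{proof}
Call the sum $S$. Apply \eqref{flat} to $\xi$ and take the inner product with $\eta$. The first term contributes nothing because $R^c$ preserves $D_i$. The next two contribute nothing by \eqref{dgamma}, since an argument of $\nabla^ca$ is repeated. The fourth gives $a(T(\xi,\eta),\xi,\eta)/\sin(\theta_j-\theta_i)=-S$. The fifth gives
\[
\la\Gamma_\xi\xi,\Gamma_\eta\eta\ra-\la\Gamma_\eta\xi,\Gamma_\xi\eta\ra=\cos(\theta_i-\theta_j)-S .\qedhere
\]
\end{proof}

\section{Characterizations of homogeneity}\label{sec4}

From now on $g=6$. As $\cos(\theta_j-\theta_{j+3})=0$, Proposition \ref{curv} shows that the curvature condition of Theorem B is equivalent to
\begin{equation}\label{C}
a(D_j,D_{j+3},\cdot)=0\quad\text{for all }j.\tag{C}
\end{equation}
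The first subsection derives homogeneity from \eqref{C}, the second proves the converse, and the third collects the equivalent conditions.

\subsection{Condition (C) implies homogeneity}

\begin{lemma}\label{par}
If \eqref{C} holds, then $\nabla^ca=0$ and $\nabla^c\Gamma=0$.
\end{lemma}

\begin{proof}
Put $E_0=N$ and $E_r=D_r\oplus D_{r+3}$ for $r=1,2,3$. By \eqref{C}, the form $a$ vanishes whenever two arguments lie in the same $E_r$. Regard $\{0,1,2,3\}$ as the Klein four-group, with operation $*$ and neutral element $0$. An endomorphism of $V$ has \emph{degree} $r$ if it maps each $E_s$ into $E_{r*s}$. The endomorphisms of the four degrees form independent $\nabla^c$-parallel subbundles.

By \eqref{gamma}, $\Gamma_\xi$ has degree $r$ for $\xi\in E_r$. Let $\xi\in E_r$ and $\eta\in E_s$, where $r,s\in\{1,2,3\}$ are distinct. Then $T(\xi,\eta)\in E_{r*s}$ by \eqref{tor}, so the five terms of \eqref{flat} have degrees
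\[
0,\qquad s,\qquad r,\qquad r*s,\qquad r*s .
\]
Only the second has degree $s$, so it vanishes. By \eqref{dgamma}, $(\nabla^c_\xi a)(\eta,\cdot,\cdot)=0$. The symmetric form $\nabla^c_\xi a$ therefore vanishes as soon as one argument is orthogonal to $E_r$. It also vanishes on $E_r$, because $a$ does and $E_r$ is parallel. Hence $\nabla^ca=0$, and $\nabla^c\Gamma=0$ by \eqref{dgamma}.
\end{proof}

\begin{proposition}\label{suff}
If \eqref{C} holds, then $M$ is homogeneous.
\end{proposition}

\begin{proof}
Fix $p\in M$. Let $\fh\subset\so(V)$ be the Lie algebra of those $H$ which, at $p$, vanish on $N$, preserve each $D_j$ and annihilate $a$. Then $[H,\Gamma_\xi]=\Gamma_{H\xi}$ by \eqref{gamma}. Moreover $R^c(\xi,\eta)\in\fh$, since $F$, $\nu$, the $D_j$ and $a$ are parallel. Equation \eqref{flat} has become
\[
[\Gamma_\xi,\Gamma_\eta]=-\Gamma_{T(\xi,\eta)}-R^c(\xi,\eta).
\]
Thus $\fg=\fh+\{\Gamma_\xi:\xi\in D(p)\}$ is a Lie subalgebra of $\so(V)$. Let $G$ be the corresponding connected Lie subgroup. As $\fg p=T_pM$, the orbit $Gp$ has dimension $n$.

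Let $c$ be a curve in $M$ starting at $p$, with velocity $\hat\xi(t)$, and let $P(t):V\to V$ be $\nabla^c$-parallel transport along $c$. Because $\Gamma$ is parallel,
\[
P'=\Gamma_{\xi}P=P\,\Gamma_{P^{-1}\xi},
\]
where the last $\Gamma$ is taken at $p$. So $P^{-1}P'\in\fg$ and $P(t)\in G$. Because $F$ is parallel, $c(t)=P(t)p$. Hence $M\subset Gp$. It is open in $Gp$ since the dimensions agree, and closed since it is compact. Therefore $M=Gp$.
\end{proof}

\subsection{Homogeneity implies condition (C)}

Now let $M$ be homogeneous. Let $G$ be the identity component of the compact group of all orthogonal maps preserving $M$, and let $\fg$ be its Lie algebra. Then $G$ is transitive on $M$ and preserves $\nu$, the $D_j$ and $a$. In this subsection all objects are evaluated at one point $p$. A triple $\{i,j,k\}$ of distinct indices is called \emph{null} if $a(D_i,D_j,D_k)=0$.

For $X\in\fg$ define $\xi\in D$ by $Xp=\hat\xi$; every $\xi$ arises in this way. Differentiating along $\exp(tX)p$ shows that
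\begin{equation}\label{kill}
X-\Gamma_\xi\ \text{ vanishes on $N$ and preserves each $D_j$.}
\end{equation}
Let $\fk_i=\{X\in\fg:Xx_i=0\}$. By \eqref{dx}, $X\in\fk_i$ exactly when $\xi\in D_i$. Together with \eqref{gamma} and \eqref{kill} this gives
\begin{equation}\label{null}
\fg x_i=\bigoplus_{j\ne i}D_j,\qquad \{i,j,k\}\text{ is null}\iff\la\fk_iD_j,D_k\ra=0 .
\end{equation}

\begin{lemma}\label{turn}
For each $i$ the reflection $j\mapsto2i-j$ permutes the null triples. Furthermore, there is $\sigma_i\in G$ which fixes $p$, acts as $\pm1$ on each $D_j$ and as $+1$ on $D_i\oplus D_{i+3}$, and is such that all unit vectors $\xi\in D_i$ satisfy
\[
\exp(2\pi\Gamma_\xi)=\sigma_i,\qquad \exp(\pi\Gamma_\xi)D_j=D_{2i-j}.
\]
\end{lemma}

\begin{proof}
The algebra $\fk_i$ preserves $W=(\R x_i+\fg x_i)^\perp=\R y_i\oplus D_i$, and $\fk_iy_i=D_i$. As $\dim W\le3$, the restriction $\fk_i\to\so(W)$ is onto. Since $\fk_i$ belongs to a compact group, the kernel has a complementary ideal $\fs\cong\so(W)$. Let $X\in\fs$ agree on $W$ with $\Gamma_\xi$, which rotates the plane of $y_i$ and $\xi$ with unit speed. Then $Xp=\hat\xi$, so \eqref{kill} applies. Put $w=\exp(\pi X)$ and $\sigma_i=w^2$.

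The map $w$ fixes $x_i$ and reverses $y_i$, so $wx_j=\pm x_{2i-j}$. Hence $w\fk_jw^{-1}=\fk_{2i-j}$, and $wD_j=D_{2i-j}$ because $D_j=(N+\fg x_j)^\perp$. By \eqref{null} the reflection permutes the null triples. The map $\sigma_i$ is the identity on $N\oplus D_i$ and preserves each $D_j$. It remains to identify $X$ with $\Gamma_\xi$, to determine the signs, and to see that $\sigma_i$ does not depend on $\xi$.

If $m=1$, the $D_j$ are lines. So $X=\Gamma_\xi$ by \eqref{kill} and skew symmetry, and $\sigma_i=\pm1$ on each $D_j$. In particular $\sigma_i=\sigma_i^{-1}$ is unchanged when $\xi$ is reversed. As $w$ preserves the line $D_{i+3}$, its square is $+1$ there.

If $m=2$, then $\fs$ integrates to a homomorphism $\rho:\SU(2)\to G$, and $\sigma_i=\rho(-1)$ for every $\xi$. Identify $\SU(2)$ with the unit quaternions so that $X=d\rho(\mathbf i/2)$ and the circle $\rho(e^{t\mathbf j})$ rotates $W$ about $y_i$. This circle fixes $p$, so it acts by rotations on each plane $D_j$. It contains the element $\sigma_i$ of order at most two, which is therefore $\pm1$ on $D_j$. Conjugation by $u=\rho(\mathbf j)$ reverses $X$. But the diagonal block $\pi_jX\pi_j$ is a skew endomorphism of a plane and commutes with the rotation $u$. So these blocks vanish, and $X=\Gamma_\xi$ by \eqref{kill}. Finally, $w=\rho(\mathbf i)$ and $u$ preserve the plane $D_{i+3}$. The quaternion group of order eight is not a subgroup of $\mathrm O(2)$, and each of its nontrivial subgroups contains $-1$. Hence $\sigma_i=+1$ on $D_{i+3}$.
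\end{proof}

\begin{proposition}\label{nec}
If $M$ is homogeneous, then \eqref{C} holds.
\end{proposition}

\begin{proof}
We must show that all triples $\{j,j+3,k\}$ are null. Each of them contains a pair of consecutive indices, and the reflections of Lemma \ref{turn} generate a group that is transitive on such pairs. It therefore suffices to treat $\{0,1,3\}$ and $\{0,1,4\}$. Since $\sigma_i$ preserves $a$, a triple is null if the three signs of $\sigma_i$ on it have product $-1$.

Suppose that $\sigma_0=-1$ on $D_1$. As $\sigma_0=+1$ on $D_0\oplus D_3$, the triple $\{0,1,3\}$ is null. So is one of $\{0,1,4\}$ and $\{0,3,4\}$, according to the sign on $D_4$. These two are exchanged by $j\mapsto4-j$, so both are null. If $\sigma_1=-1$ on $D_0$, the same argument applies with every index $j$ replaced by $1-j$.

Suppose now that $\sigma_0=+1$ on $D_1$ and $\sigma_1=+1$ on $D_0$. Take unit vectors $\xi\in D_0$ and $\eta\in D_1$, and decompose $\eta=\sum\eta_l$ with $\Gamma_\xi^2\eta_l=-l^2\eta_l$ and $l\geq0$. Only integers $l$ occur, because $\exp(2\pi\Gamma_\xi)\eta=\eta$. The vector $\exp(\pi\Gamma_\xi)\eta=\sum(-1)^l\eta_l$ lies in $D_5$ and so is orthogonal to $\eta$. Consequently
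\[
|\Gamma_\xi\eta|^2=\sum l^2|\eta_l|^2\ \ge\sum_{l\text{ odd}}|\eta_l|^2=\tfrac12 ,
\]
and likewise $|\Gamma_\eta\xi|^2\ge\frac12$. Write $a_k=a_k(\xi,\eta)$, and put $b=|a_2|^2+|a_5|^2$ and $c=|a_3|^2+|a_4|^2$. The numbers $\sin(\theta_k-\theta_0)$ and $\sin(\theta_k-\theta_1)$ are, in some order, $\frac12$ and $\frac{\sqrt3}2$ for $k=2,5$, and $1$ and $\frac{\sqrt3}2$ for $k=3,4$. So Lemma \ref{weyl} reads $16b+8c=3$, and \eqref{gamma} yields
\[
1\le|\Gamma_\xi\eta|^2+|\Gamma_\eta\xi|^2=\tfrac{16}3b+\tfrac73c=1-\tfrac13c .
\]
Thus $c=0$ for all $\xi$ and $\eta$, which says that $\{0,1,3\}$ and $\{0,1,4\}$ are null.
\end{proof}

Propositions \ref{curv}, \ref{suff} and \ref{nec} prove Theorem B.

\subsection{The equivalent conditions}

For completeness we deduce the extended form of Theorem B given in \cite{si}. Let $B=(A+\ii)(A-\ii)^{-1}$, and let $S_v$ denote the shape operator of a focal submanifold in the normal direction $v$.

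\begin{theorem}
For $g=6$, homogeneity of $M$ is equivalent to each of the following.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item $\alpha(D_j,D_{j+3},\cdot)=0$ for all $j$.
\item $\alpha(D_j,D_k,D_l)=0$ whenever $3$ does not divide $j+k+l$.
\item $\sum_{r=0}^5(-1)^r\alpha(B^rX,B^{-r}Y,Z)=0$ for all $X,Y,Z$.
\item $R(\pi_jX,\pi_{j+3}Y,\pi_{j+3}Y,\pi_jX)=0$ for all $j,X,Y$.
\item Every distribution $D_j\oplus D_{j+3}$ is integrable.
\item For all orthonormal normal vectors $v_1,v_2$ at a point of a focal submanifold, the kernel of $\cos s\,S_{v_1}+\sin s\,S_{v_2}$ does not depend on $s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (i) is \eqref{C}, and we have shown it to be equivalent to homogeneity and to (iv). We compare the others with (i).

Components of $\alpha$ with a repeated index always vanish. Three distinct indices modulo $6$ have a sum divisible by $3$ exactly when no two of them differ by $3$. This settles (ii).

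On $D_j$ we have $B=e^{2\ii\theta_j}$. For $X\in D_j$ and $Y\in D_k$, the sum in (iii) is therefore $6\alpha(X,Y,Z)$ if $k\equiv j+3$ modulo $6$, and zero otherwise.

The distribution in (v) is $\nabla^c$-parallel, so it is integrable exactly when it is closed under $T$. By \eqref{tor} this is (i).

For (vi), note that the focal submanifold $x_i(M)$ has normal space $\R y_i\oplus D_i$ in the sphere. By \eqref{dx}, $y_i$ maps each compact fibre of $x_i$ locally isometrically, and hence onto the unit normal sphere. So every pair $(v_1,v_2)$ has the form $(y_i,\xi)$ with $\xi\in D_i$ at a suitable point of $M$. Again by \eqref{dx}, $S_{y_i}=\cot(\theta_j-\theta_i)$ on $D_j$ for $j\neq i$, with kernel $D_{i+3}$. All the kernels in (vi) thus have dimension $m$, and they coincide exactly when $S_\xi D_{i+3}=0$. For $\eta\in D_{i+3}$ we have $\partial_\eta x_i=\pm\eta$, whence $S_\xi\eta=\mp\Gamma_\eta\xi$. By \eqref{gamma} this vanishes exactly when $a(\xi,\eta,\cdot)=0$.
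\end{proof}

\end{document}
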